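# Towards Colorful Center Clustering: Constant Factors under Matroid and Priority Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Colorful center clustering asks for facilities that serve a prescribed number of clients from each of $m$ groups (colors) within the smallest possible radius. For fixed $m$, ratios independent of $m$ are known under a cardinality or knapsack constraint. Under a linear matroid constraint, however, the best known ratio is $O(2^m)$. When clients have individual radii (priorities), the known algorithm for general $m$ opens extra facilities, even under a cardinality constraint. We remove both limitations. For every fixed $m$, we give a randomized polynomial-time $19$-approximation for linear matroids, and a $74$-approximation if the clients also have priorities. No constraint is violated. Our first step resembles the core-point summary that Mo, Song and Ding designed for metric DBSCAN. We summarize the dense regions by a radius-guided net. We then use Sperner's lemma to show that the sparse remainder has a short list of summaries, one of which suits any given solution in all colors at once.

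## 1 INTRODUCTION

*Center-based clustering* is a basic model for facility placement and data summarization. The $k$-supplier problem opens $k$ facilities to minimize the largest distance from a client to an open facility. In $k$-center, every client is also a facility. The best possible ratios are $3$ and $2$, respectively, unless P = NP [10, 12]. A few remote clients can dictate this objective, so Charikar et al. [7] allowed outliers. Since all the outliers might come from one group, Bandyapadhyay et al. [4] introduced the *colorful* version, where each of $m$ colors has its own coverage demand. For fixed $m$, Jia et al. [14] and Anegg et al. [1] obtained ratios $3$ and $4$ for colorful $k$-center.

Two further requirements have been studied for a single color. A *matroid constraint* expresses, for example, quotas on types of facilities. With outliers, it admits a $3$-approximation [6, 11]. *Priorities* give each client its own radius, and Bajpai et al. [3] obtained a $9$-approximation for priorities with a matroid and outliers.

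Much less is known for several colors. Anegg, Vargas Koch and Zenklusen [2] gave a randomized $O(2^m)$-approximation for linear matroids. They removed the dependence on $m$ for a knapsack constraint, but not for matroids. Chekuri and Song [8] studied colorful priority $k$-supplier. For general $m$ they obtained ratio $17$ with $k+2m-1$ facilities, and their result with $k$ facilities is limited to two colors. To our knowledge, the following questions have remained open. *Does the matroid problem admit a ratio independent of $m$? Does the priority problem admit a constant ratio with only $k$ facilities?*

**Our results and the main ideas.** We answer both questions positively with one algorithm (Theorem 1). Its first step resembles the approach of Mo, Song and Ding [15] to metric DBSCAN. They split the data into dense and sparse regions with a radius-guided greedy net, represent each dense region by its center, and solve the problem on the resulting summary. Our construction has two parts.

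**(1)** We treat a client as a *core point* if its neighborhood contains too many clients of some color. Following Jia et al. [14], we obtain the threshold by guessing a few optimal facilities whose enlarged balls cover a surplus of clients. With this threshold, a radius-guided net of the core points loses nothing in any color.

**(2)** For the sparse remainder, we put prices on the colors and build a summary that preserves the total price covered by any solution. The main difficulty is to make it change only slightly with the prices, because a greedy net can change completely. We achieve this by blending at most $m+1$ precomputed nets. Sperner's lemma then gives prices at which the surplus pays for the loss in every color.

### 1.1 Preliminaries

**Notations.** The clients $C$ and facilities $F$ lie in a metric space with distance $\mathtt{dis}$, and different points may share a location. Let $n=|C|+|F|$. Each client has one of $m\le n$ colors. For $X\subseteq C$, the vector $w(X)\in\mathbb Z^m$ counts the clients of each color in $X$. Vectors are compared coordinatewise.

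#### 1.1.1 Overview of the problem

**Definition 1.** We are given radii $r_p>0$ for $p\in C$, a demand $q\in\mathbb Z_{\ge0}^m$, and a matroid $M$ on $F$. The *cost* of $S\subseteq F$ is the least $c\ge 0$ with
$$w(\{p\in C:\mathtt{dis}(p,S)\le c\,r_p\})\ge q .$$
The goal is an independent set of minimum cost, denoted by $\mathrm{OPT}$.

Equal radii give *colorful matroid supplier*, and a uniform matroid gives *colorful priority $k$-supplier*. Overlapping colors and unary client weights are obtained by copying clients.

**Theorem 1.** *Let $M$ be given by a matrix over $\mathbb Q$ or a finite field. There is an algorithm, running in $n^{O(m^3)}$ times a polynomial in the input length, that with probability at least $1/2$ returns an independent set of cost at most $74\cdot\mathrm{OPT}$. If all radii are equal, the bound is $19\cdot\mathrm{OPT}$.*

**Remark 1.** Some restriction on $M$ is necessary. With two colors and mutually distant facilities, any finite ratio solves the exact-weight basis problem (see [2]). That problem has no pseudo-polynomial algorithm for matroids given by an oracle [9].

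The value $\mathrm{OPT}$ is one of the ratios $\mathtt{dis}(p,f)/r_p$, so we can try them all and rescale the radii. If $\mathrm{OPT}=0$, a value below $1/74$ of the least positive ratio serves instead. From now on, $Z$ denotes a fixed, unknown independent set of cost at most $1$.

#### 1.1.2 Scales, sites and summaries

The *scale* $\hat r_p$ of a client is the least number of the form $2^j\min_{p'}r_{p'}$, with integer $j\ge0$, that is at least $r_p$. Thus $r_p\le\hat r_p<2r_p$, and $\hat r_p=r_p$ if all radii are equal.

A *site* is a pair $(f,s)$ of a facility and a scale, located at $f$. For clients or sites of the same scale $s$, let $\delta=\mathtt{dis}/s$. For different scales, let $\delta=\infty$. This function satisfies the triangle inequality, and distances refer to $\delta$ unless we write $\mathtt{dis}$.

Let $\mathbb B(Y,\rho)$ be the set of clients within distance $\rho$ of $Y$. Here a facility stands for all of its sites. A site $z$ *covers* the clients of $\mathbb B(z,1)$. We put $T=\mathbb B(Z,1)$, so $w(T)\ge q$.

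**Definition 2.** A *summary* of $P\subseteq C$ consists of centers $L\subseteq P$, shares $\varphi(p,u)\ge0$ for $p\in P$ and $u\in L$, and weights $W(u)\in\frac1n\mathbb Z^m_{\ge0}$, such that:

- $\sum_u\varphi(p,u)\le1$ for every $p$;
- $\varphi(p,u)=0$ if $\delta(p,u)>10$;
- $W(u)\le\sum_p\varphi(p,u)\,w(\{p\})$ for every $u$.

A set $Y$ of sites *serves* $A\subseteq L$ if the centers of $A$ can be matched to distinct sites of $Y$, each within distance $9$. We write $W(A)=\sum_{u\in A}W(u)$.

#### 1.1.3 Exact matroid intersection

**Proposition 1** (Camerini, Galbiati and Maffioli [5]). *Consider two matroids on the same ground set, represented over the same field ($\mathbb Q$ or finite), with nonnegative integer element weights. If a common basis of a prescribed total weight exists, one can be found with probability at least $1/2$, in time polynomial in the input length and the largest weight.*

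Weight vectors in $\mathbb Z_{\ge 0}^m$ with entries at most $n^{O(1)}$, on a ground set of size $n^{O(1)}$, can be packed into integers of size $n^{O(m)}$. By trying all targets, we can therefore find a common basis whose weight dominates a given vector.

**Organization.** Section 2 summarizes the dense regions, and Section 3 summarizes the sparse ones. Section 4 combines them and proves Theorem 1. Throughout, $\kappa=2(m+1)^2$.

## 2 Radius-guided Summary of the Core Points

We first find a density threshold $\tau$, which plays the role of $MinPts$ in DBSCAN.

**Lemma 1.** *There are $G\subseteq Z$ with $|G|\le8\kappa m$ and $\tau\in\mathbb Z^m_{\ge0}$ with $\|\tau\|_1\le n$ such that, for $X=C\setminus\mathbb B(G,19)$:*

1. *$w(C\setminus X)+w(T\cap X)\ge q+8\kappa\tau$;*
2. *$w\big((\mathbb B(f,19)\cap X)\setminus T\big)\le\tau$ for every $f\in Z$.*

*Proof.* We may assume $Z\ne\emptyset$. Start with $G=\emptyset$. Call the left side of (2), for the current $G$, the *gain* of $f$. For each color $a$, repeat the following $8\kappa$ times: add to $G$ a facility of $Z$ with the largest gain in color $a$.

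Let $\tau_a$ be the largest gain in color $a$ at the end. Then (2) holds and $\|\tau\|_1\le n$. Gains never increase, so each step for color $a$ removed from $X$ at least $\tau_a$ clients of that color outside $T$. Hence $w(\mathbb B(G,19)\setminus T)\ge8\kappa\tau$. Adding $w(T)\ge q$ gives (1). ∎

> **Algorithm 1: Radius-guided core-point summary**
>
> **Input:** $X$ and $\tau$.
>
> 1. Set $P=X$ and $E=\emptyset$.
> 2. While some $e\in P$ has $w(\mathbb B(e,8)\cap P)\not\le\tau$:
>    - add $e$ to $E$;
>    - set $\mathcal K_e=\mathbb B(e,8)\cap P$ and $\mathcal C_e=\mathbb B(e,10)\cap P$;
>    - delete $\mathcal C_e$ from $P$.
> 3. Return $E$, the cells $\mathcal C_e$, and $P$.

Giving each cell entirely to its center yields a summary of $X\setminus P$ with $W(e)=w(\mathcal C_e)$. The remaining clients are *sparse*:
$$w(\mathbb B(p,8)\cap P)\le\tau\qquad\text{for all }p\in P.\tag{1}$$

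**Lemma 2.** *Let $G$ and $\tau$ be as in Lemma 1. The set $E_T=\{e\in E:\mathcal C_e\cap T\neq\emptyset\}$ is served by sites of $Z\setminus G$ that cover no client of $P$.*

*Proof.* Let $e\in E_T$, and let $f\in Z$ cover a client of $\mathcal C_e$. All of $\mathcal K_e$ lies within distance $1+10+8=19$ of $f$, so $w(\mathcal K_e\setminus T)\le\tau$. Since $w(\mathcal K_e)\not\le\tau$, some site $z_e$ of $Z$ covers a client of $\mathcal K_e$. This client is in $X$, so $z_e$ does not belong to $G$.

We have $\delta(z_e,e)\le9$, and therefore $\mathbb B(z_e,1)\subseteq\mathbb B(e,10)$. So $z_e$ covers no client that remains after the iteration of $e$. In particular, it covers nothing in $P$ or in a later set $\mathcal K_{e'}$. The latter shows that the sites $z_e$ are distinct. ∎

## 3 Summaries of the Sparse Clients

This section proves the following theorem, which does not involve the matroid.

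**Theorem 2.** *Suppose $P$ satisfies (1) and $\|\tau\|_1\le n$. We can deterministically compute a list of $n^{O(m^3)}$ summaries of $P$, in the time bound of Theorem 1, with the following property. For every set $Y$ of sites, some summary in the list has a set $A$ of centers served by $Y$ with*
$$W(A)\ge w(\mathbb B(Y,1)\cap P)-8\kappa\tau .$$

**Main idea.** We give each client a mass equal to the price of its color. We spread this mass over layers so that a site covers at most one unit per layer. Each center then receives about one unit in every layer up to its height. By König's theorem, the centers that $Y$ can serve hold about as much mass as $Y$ covers.

### 3.1 The construction

Discard the clients of $P$ that no site covers, and assume that $P$ is still nonempty. Write $B_z=\mathbb B(z,1)\cap P$. Set
$$Q=144n^4,\qquad H=2nQ,\qquad D=24n^3,$$
so that $D^2=2nH$. The layers are $\ell=1,\dots,H$. A *price* is a point of the simplex $\Delta=\{\theta\in\mathbb R^m_{\ge0}:\sum_a\theta_a=Q\}$. For a vector $g\in\mathbb R^m$, let $g_p$ be its coordinate at the color of client $p$.

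**Step (1): spread the clients over the layers.** For each $g\in\{1,\dots,Q+1\}^m$, solve the linear program
$$\min\sum_{p,\ell}\ell\,y_{p,\ell}\quad\text{s.t.}\quad\sum_\ell y_{p,\ell}=g_p\ \ \forall p,\qquad y_\ell(B_z)\le1\ \ \forall z,\ell,\qquad y\ge0,$$
where $y_\ell(B)=\sum_{p\in B}y_{p,\ell}$. It is feasible because the total mass is at most $n(Q+1)\le H-1$. Its dual is
$$\max\sum_pg_p\alpha_p-\sum_{z,\ell}\beta_{z,\ell}\quad\text{s.t.}\quad\alpha_p\le\ell+\sum_{z:\,p\in B_z}\beta_{z,\ell}\ \ \forall p,\ell,\qquad\beta\ge0 .$$
Fix optimal solutions $y^g$ and $(\alpha^g,\beta^g)$, with common value $\mathrm{LP}(g)$.

Layer $H$ of $y^g$ is empty. Otherwise, some lower layer would have total mass below $1$, and moving mass down would reduce the cost. Complementary slackness therefore gives $\beta^g_{z,H}=0$, so $\alpha^g_p\le H$. It also gives $\alpha_p^g\ge1$, since $p$ has mass in some layer.

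Define the *height* $h_g(p)=\lfloor\alpha^g_p\rfloor+D$. Build a net $\mathcal N_g$ by scanning $P$ in order of nonincreasing height, keeping each client that is more than $4$ away from all clients kept earlier. Then every $p\in P$ has some $u\in\mathcal N_g$ with
$$\delta(p,u)\le4\quad\text{and}\quad h_g(u)\ge h_g(p).\tag{2}$$

Now fix $\theta\in\Delta$. For $\xi$ uniform in $[0,1)$, let $\lambda_g$ be the probability that $g_a=\lfloor\theta_a+\xi\rfloor+1$ for all $a$. Call $g$ *active* if $\lambda_g>0$. At most $m+1$ vectors are active, and any two of them differ by at most $1$ in each coordinate. Put
$$\omega=\sum_g\lambda_g\,g=\theta+\mathbf 1,\qquad y=\sum_g\lambda_g\,y^g .$$
Then $\sum_\ell y_{p,\ell}=\omega_p\geq 1$ and $y_\ell(B_z)\le1$. The *deficit* of $u\in P$ in layer $\ell$ is
$$d_\ell(u)=\max\{0,\,1-y_\ell(\mathbb B(u,2)\cap P)\}.$$

**Lemma 3.** *For every active $g$:*

1. *$\sum_p\sum_{\ell>h_g(p)}y_{p,\ell}\le D$;*
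2. *$\sum_{\ell\le h_g(u)}d_\ell(u)\le3D$ for every $u\in P$.*

*Proof.* Write $(\alpha,\beta)=(\alpha^g,\beta^g)$. For active $g'$, the pair $(\alpha^{g'},\beta^{g'})$ is feasible in the dual for $g$, so $\mathrm{LP}(g')\le\mathrm{LP}(g)+nH$. Hence the cost of $y$ is at most $\mathrm{LP}(g)+nH$. Since $\|\omega-g\|_\infty\le1$, we also have $\sum_p\omega_p\alpha_p-\sum_{z,\ell}\beta_{z,\ell}\ge\mathrm{LP}(g)-nH$. Subtracting the two bounds gives
$$\sum_{p,\ell}y_{p,\ell}\Big(\ell+\sum_{z:\,p\in B_z}\beta_{z,\ell}-\alpha_p\Big)+\sum_{z,\ell}\beta_{z,\ell}\big(1-y_\ell(B_z)\big)\le2nH=D^2 .$$
All terms are nonnegative. If $\ell>h_g(p)$, the coefficient of $y_{p,\ell}$ is at least $D$. This proves (1).

If $\ell\le\alpha_u-D$, then $\sum_{z:\,u\in B_z}\beta_{z,\ell}\ge D$. Each such $B_z$ lies in $\mathbb B(u,2)$, so $1-y_\ell(B_z)\ge d_\ell(u)$. These layers therefore have total deficit at most $D$. There are at most $2D$ other layers up to $h_g(u)$, which proves (2). ∎

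**Step (2): blend the nets.** An *item* is a pair $i=(g,u)$ with $u\in\mathcal N_g$. It is located at $u$ and has height $h(i)=h_g(u)$. Number all items by $\nu(i)\in\{1,\dots,N\}$, where $N\le n(Q+1)^m$. The items, their heights and their numbers do not depend on $\theta$.

Order the vectors $g$ lexicographically, and let $b_g=H\sum_{g'>g}\lambda_{g'}$. The intervals
$$\mathcal J_g=(b_g,\;b_g+H\lambda_g]$$
partition $(0,H]$, with earlier vectors receiving higher intervals. The net $\mathcal N_g$ will be responsible for the layers in $\mathcal J_g$.

Process the vectors $g$ in increasing order. For $i=(g,u)$, define
$$x(i)=\min\Big\{H\lambda_g,\ \ h(i)-b_g+1,\ \ 1-\max_{i'=(g',v):\ g'<g,\ \delta(u,v)\le4}o(i')\Big\},$$
$$o(i)=\big[\,N\,x(i)-\nu(i)+1\,\big]_0^1 .$$
Here an empty maximum is $0$, and $[\cdot]_0^1$ truncates to $[0,1]$. Thus $x(i)\le0$ gives $o(i)=0$, and $x(i)=1$ gives $o(i)=1$.

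Call $i$ a *leader* if $o(i)=1$, and *fractional* if $0<o(i)<1$. Let $I=I(\theta)$ be the set of leaders. Only active vectors contribute leaders or fractional items.

**Lemma 4.** *Leaders are pairwise more than $4$ apart, and at most $\kappa$ items are fractional.*

*Proof.* Items with the same $g$ are separated because $\mathcal N_g$ is a net. A leader forces $x\le0$ for every item of a later vector within distance $4$. This proves the first claim.

An item $i$ is fractional exactly when $x(i)$ lies in the window $\big(\frac{\nu(i)-1}N,\frac{\nu(i)}N\big)$. These windows are disjoint subsets of $(0,1)$. For a fractional $i=(g,u)$, the value $x(i)$ is one of the following:

- $H\lambda_g$;
- the fractional part of $-b_g$, since heights are integers;
- $1-o(i')$ for a fractional item $i'$ of an earlier vector.

Regard the first two values as two *sources* belonging to $g$. Choose as the parent of $i$ a source or item that supplies $x(i)$. A parent determines a single number, which lies in at most one window, so it has at most one child. The fractional items therefore form chains starting from at most $2(m+1)$ sources. Along a chain the active vectors strictly increase, so each chain has at most $m+1$ items. ∎

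**Step (3): distribute the mass.** The *owner* of a pair $(p,\ell)$ is the nearest leader to $p$ among those that have height at least $\ell$ and lie within distance $8$. Ties are broken by $\nu$. If there is no such leader, the pair is unowned. Put
$$\varphi(p,i)=\frac1{\omega_p}\sum_{\ell:\ i\text{ owns }(p,\ell)}y_{p,\ell},\qquad \widetilde W(i)=\sum_p\varphi(p,i)\,w(\{p\}).$$
Then $\omega\cdot\widetilde W(i)$ is the total mass owned by $i$. Rounding $\widetilde W$ down to multiples of $1/n$ gives a summary $\Sigma(\theta)$ whose centers are the leaders.

By Lemma 4, a leader $i=(g,u)$ owns all of $\mathbb B(u,2)\cap P$ in each layer $\ell\le h(i)$. So it owns mass at least $1-d_\ell(u)$ in that layer.

**Lemma 5.** *The total unowned mass is at most $\kappa\,\omega\cdot\tau+(m+1)(n+D)$.*

*Proof.* We set aside three kinds of pairs $(p,\ell)$, where $g$ denotes the vector with $\ell\in\mathcal J_g$.

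- *Pairs with $H\lambda_g<1$.* They occupy at most $m+1$ layers. Each layer has mass at most $n$, since every client lies in some $B_z$.
- *Pairs with $\ell>h_g(p)$.* By Lemma 3, their mass is at most $(m+1)D$.
- *Pairs with $p$ within distance $8$ of a fractional item.* By (1) and Lemma 4, their mass is at most $\kappa\,\omega\cdot\tau$.

We show that every other pair has an owner. Take $u\in\mathcal N_g$ as in (2), and let $i=(g,u)$. Then $h(i)\ge\ell>b_g$. If $i$ is a leader, we are done.

Otherwise $x(i)<1$, although the first two terms in its definition are at least $1$. So some $i'=(g',v)$ with $g'<g$ and $\delta(u,v)\le4$ has $o(i')>0$. This item is within distance $8$ of $p$, so it is not fractional and must be a leader. Since $x(i')>0$,
$$h(i')>b_{g'}-1\ge b_g+H\lambda_g-1\ge\ell-1 .$$
Heights are integers, so $h(i')\ge\ell$ and the pair has an owner. ∎

**The list.** Let $J=4mHN^{2m+2}$. We output $\Sigma(\theta)$ for every $\theta\in\Delta$ whose coordinates are multiples of $1/J$. Since $N=n^{O(m)}$, there are $n^{O(m^3)}$ such grid points. We solve $n^{O(m)}$ linear programs of polynomial size, and each summary then takes $n^{O(m)}$ operations on rationals of polynomial length.

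### 3.2 Some summary suits all colors

Fix a set $Y$ of sites, and let $t=w(\mathbb B(Y,1)\cap P)$. The sets of items served by $Y$ are the independent sets of a transversal matroid. Order all items by nonincreasing height, breaking ties by $\nu$. Let $A(\theta)$ be the greedy basis of $I(\theta)$ in this order, and let
$$V(\theta)=\sum_{i\in A(\theta)}\widetilde W(i).$$

**Lemma 6.** *For every $\theta\in\Delta$, some color $a$ has $\theta_a>0$ and $V_a(\theta)\ge t_a-\kappa\tau_a-1$.*

*Proof.* Fix a layer $\ell$. Let $I_\ell$ be the set of leaders of height at least $\ell$, and let $A_\ell=A(\theta)\cap I_\ell$. Since $I_\ell$ is a prefix of $I$, the set $A_\ell$ is a basis of $I_\ell$. In other words, it is the matched side of a maximum matching between $I_\ell$ and $Y$, where edges join pairs within distance $9$.

By König's theorem, this graph has a vertex cover $L_1\cup Y_1$ with $L_1\subseteq A_\ell$, $Y_1\subseteq Y$ and $|Y_1|=|A_\ell\setminus L_1|$.

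Consider a client covered by $z\in Y$ whose owner in layer $\ell$ is outside $L_1$. That owner is within distance $9$ of $z$, so $z\in Y_1$. Such clients therefore have total mass at most $|Y_1|$ in this layer. On the other hand, the $|Y_1|$ leaders of $A_\ell\setminus L_1$ each own one unit in this layer, up to their deficits.

Hence the mass that $Y$ covers in layer $\ell$ is at most the mass owned by $A_\ell$, plus the deficits of $A_\ell$, plus the unowned mass. There are at most $n$ leaders. Summing over the layers and applying Lemmas 3 and 5 gives
$$\omega\cdot t\le\omega\cdot V+3nD+\kappa\,\omega\cdot\tau+(m+1)(n+D).$$

Put $v=V-t+\kappa\tau$. Since $m+1\le2n$, we have $\omega\cdot v\ge-5nD-2n^2$. Also $\sum_av_a\le(\kappa+1)n\le9n^3$. Therefore
$$\theta\cdot v=\omega\cdot v-\sum_av_a\ge-120n^4-2n^2-9n^3\ge-Q .$$
As $\sum_a\theta_a=Q$, some $a$ with $\theta_a>0$ has $v_a\ge-1$. ∎

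**Lemma 7.** *If $\|\theta-\theta'\|_\infty\le1/J$, then $|V_a(\theta)-V_a(\theta')|\le6\kappa\tau_a+1$ for every color $a$.*

*Proof.* Primes refer to $\theta'$. The two prices round to different vectors with probability at most $m/J$, so $\sum_g|\lambda_g-\lambda'_g|\le2m/J$. Thus every $H\lambda_g$ and every $b_g$ changes by at most $\eta=2mH/J$.

At most $2m+2$ vectors are active for either price, and the items of all other vectors have $o=o'=0$. Let $\varepsilon_j$ be the largest change of $o$ over the first $j$ of these vectors, with $\varepsilon_0=0$. The definition of $o$ gives $\varepsilon_j\le N\max\{\eta,\varepsilon_{j-1}\}$. So every value of $o$ changes by at most $N^{2m+2}\eta=1/2$.

An item that is a leader for exactly one of the prices is therefore fractional for the other. By Lemma 4, $|I\triangle I'|\le2\kappa$.

Inserting an element $i$ turns a greedy basis $A$ into a subset of $A\cup\{i\}$ of size at least $|A|$. So each insertion or deletion changes at most two elements of the basis, and $|A\triangle A'|\le4\kappa$.

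Call a client *affected* if it lies within distance $8$ of an item of $(I\triangle I')\cup(A\triangle A')$. By (1), at most $6\kappa\tau_a$ clients of color $a$ are affected. Each contributes a number in $[0,1]$ to both $V_a$ and $V'_a$.

An unaffected client $p$ has the same owner in each layer for both prices, and this owner is in $A$ exactly when it is in $A'$. Its contribution thus changes by at most
$$\sum_\ell\Big|\frac{y_{p,\ell}}{\omega_p}-\frac{y'_{p,\ell}}{\omega'_p}\Big|\le2\sum_\ell|y_{p,\ell}-y'_{p,\ell}|\le\frac{4m(Q+1)}J\le\frac1n .$$
The first inequality uses $\omega_p\ge1$ and $|\omega_p-\omega'_p|\le\sum_\ell|y_{p,\ell}-y'_{p,\ell}|$. Summing over the clients proves the lemma. ∎

*Proof of Theorem 2.* Take the standard (Freudenthal) triangulation of $\Delta$ on our grid. Any two vertices of a cell differ by at most $1/J$ in each coordinate. Label each vertex by a color from Lemma 6. A vertex labeled $a$ has $\theta_a>0$, so Sperner's lemma gives a cell that carries all $m$ labels.

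Let $\theta$ be any vertex of this cell. Lemmas 6 and 7 give $V_a(\theta)\ge t_a-7\kappa\tau_a-2$ for every $a$. Rounding the weights loses at most $1$ more. If $\tau_a\ge1$, the total loss is at most $8\kappa\tau_a$, because $\kappa\ge8$. If $\tau_a=0$, then (1) implies $t_a=0$. So $\Sigma(\theta)$ and $A(\theta)$ satisfy the theorem. ∎

## 4 Colorful Clustering via the Summaries

### 4.1 The algorithm

**Main idea.** A facility can serve one center at each scale. Following the contact graphs of Bajpai et al. [3], we arrange these centers along a path of increasing scales. As in [2], we then make the final selection by exact matroid intersection.

Given $G$ and a summary with centers $L$, build a network whose nodes are $F\setminus G$, $L$, and $\operatorname{rank}(M/G)$ sinks. It has the following arcs:

- $f\to u$, for a facility $f$ and a center $u$ with $\mathtt{dis}(f,u)\le9\hat r_u$;
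- $u\to v$, for centers with $\hat r_u<\hat r_v$ and $\mathtt{dis}(u,v)\le9(\hat r_u+\hat r_v)$;
- an arc from every facility and every center to every sink;
- a loop at every center.

A non-loop arc entering a center $u$ has weight $nW(u)$. All other arcs have weight zero.

We define two linear matroids on the arcs. In $M_1$, an arc is a parallel copy of its tail in the direct sum of $M/G$ and the free matroid on $L$. In $M_2$, a set is independent if its arcs have distinct heads.

In a common basis, each center has one incoming and one outgoing arc, and each sink has one incoming arc. The network is acyclic apart from the loops. So the common bases are exactly the systems of vertex-disjoint paths from a basis of $M/G$ to the sinks, with loops on the unvisited centers. The weight of such a basis is $nW(A)$, where $A$ is the set of visited centers.

> **Algorithm 2: Colorful clustering via summaries**
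>
> For every independent $G$ with $|G|\le8\kappa m$ and every $\tau\in\mathbb Z^m_{\ge0}$ with $\|\tau\|_1\le n$:
>
> 1. Set $X=C\setminus\mathbb B(G,19)$, and run Algorithm 1.
> 2. Compute the list of Theorem 2 for $P$.
> 3. Join each summary in the list with the summary of $X\setminus P$, and build the network.
> 4. Use Proposition 1 to search for a common basis of weight at least $n\,(q-w(C\setminus X))$.
> 5. If one is found, return $G$ together with the starting facilities of its paths.

**Theorem 3 (Correctness).** *Any set returned by Algorithm 2 is independent and has cost at most $74$, or at most $19$ for equal radii. A set is returned with probability at least $1/2$.*

*Proof.* The returned set is the union of $G$ and a basis of $M/G$, so it is independent. Consider one of its paths $f,u_1,u_2,\dots$. The scales at least double at each step, so
$$\mathtt{dis}(f,u_j)\le9\hat r_{u_j}+18\sum_{i<j}\hat r_{u_i}\le27\,\hat r_{u_j}.$$
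A client $p$ with a positive share in $u_j$ has the same scale as $u_j$. It therefore satisfies $\mathtt{dis}(f,p)\le37\hat r_p\le74r_p$. For equal radii, a path visits at most one center, and the bound is $(9+10)r_p$.

The shares of each client sum to at most $1$. So the color counts of these clients of $X$ are at least $W(A)\ge q-w(C\setminus X)$. Each client of $C\setminus X$ is within $19\hat r_p$ of $G$ in the distance $\mathtt{dis}$. Hence all demands are met within the stated cost.

It remains to show that some search has a solution. Take $G$ and $\tau$ from Lemma 1. Let $Y$ be the set of sites of $Z\setminus G$ that cover a client of $P$. Then $\mathbb B(Y,1)\cap P=T\cap P$. By Theorem 2, some listed summary has a set $A'$ served by $Y$ with
$$W(A')\ge w(T\cap P)-8\kappa\tau.$$
By Lemma 2, the set $E_T$ is served by sites of $Z\setminus G$ outside $Y$. Moreover, $W(E_T)\ge w\big((T\cap X)\setminus P\big)$. Lemma 1 now gives
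$$W(E_T\cup A')\ge w(T\cap X)-8\kappa\tau\ge q-w(C\setminus X).$$

For each $f\in Z\setminus G$, list the centers matched to its sites by increasing scale. There is at most one per scale, and each such center $u$ has $\mathtt{dis}(f,u)\le9\hat r_u$. By the triangle inequality, these centers form a path from $f$ in the network. Different facilities give disjoint paths.

Extend $Z\setminus G$ to a basis of $M/G$, end all paths at distinct sinks, and add the remaining loops. This gives a common basis of the required weight, and Proposition 1 finds one with probability at least $1/2$. ∎

**The total running time.** There are $n^{O(m^3)}$ choices of $(G,\tau)$. For each choice, Algorithm 1 guarantees (1), so Theorem 2 applies and gives $n^{O(m^3)}$ summaries. Each network has $O(n^2)$ arcs, whose weight vectors have integer entries at most $n^2$. A search therefore takes $n^{O(m)}$ times a polynomial in the input length. Running Algorithm 2 for all candidate values of $\mathrm{OPT}$ and keeping the cheapest returned set proves Theorem 1. ∎

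### 4.2 Remarks on the Comparison with [2], [8] and [15]

Building on Inamdar and Varadarajan [13], the reduction in [2] constructs a single partition of the clients, one color at a time. Its diameter grows by a constant factor with each color. We treat all colors together through prices, so $m$ affects the number of summaries but not their radius. The reduction to an exact-weight matroid problem is due to [2]. The color-independent summaries of Theorem 2 are our main contribution.

The algorithm of [8] rounds a linear program and pays for the remaining fractional variables with extra facilities. Our few fractional items cost only covered clients, which Lemma 1 has already provided.

With [15], whose terminology we adopt, we share the summary of core points by a radius-guided net and the separate treatment of sparse neighborhoods. There, sparsity bounds the running time. Here it bounds the effect of changing one center, and no assumption on the doubling dimension is needed. Labeling a price simplex and applying Sperner's lemma is a classical method for market equilibria [16].

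## 5 Conclusion and Future Work

For every fixed number of colors, colorful supplier under a linear matroid has a $19$-approximation, and a $74$-approximation with arbitrary priorities. In particular, colorful priority $k$-supplier has a constant-factor approximation that opens at most $k$ facilities.

We do not determine the optimal ratio. The known lower bound is $3$, and special cases such as those in [2, 3, 6, 8] have better constants than ours. The exponent $O(m^3)$ makes the result theoretical, and we report no experiments. Randomness enters only through Proposition 1, so it is natural to ask whether the cardinality case can avoid that step.
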